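\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
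\DeclareMathOperator{\Refl}{Ref}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ct}{ct}

\title[Cuspidal families via $\sltwo$]{Cuspidal Calogero--Moser and Lusztig families via $\sltwo$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellamy and Thiel proved that cuspidal Calogero--Moser families and cuspidal
Lusztig families agree for the Coxeter groups of type $A$, $B$, $D$ and $I_2(m)$,
at all real parameters. We give a short proof which needs no classification of
symplectic leaves. A cuspidal point is fixed by the natural action of $\sltwo$.
In types $B$ and $I_2(m)$, classical invariant theory leaves room for only one
fixed point, and in type $B$ a single commutator identity restricts the
parameters at which it occurs.
\end{abstract}

\maketitle

\section*{Introduction}

A finite Coxeter group $W$ and a real parameter $\bc$ determine a Hecke algebra
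and a rational Cherednik algebra at $t=0$. Each of the two algebras divides
$\Irr W$ into families and singles out some of the families as cuspidal. The
definitions have little in common, yet the outcomes agree wherever they have been
compared. This note gives an elementary proof of the comparison of cuspidal
families for the infinite series.

\subsection*{Families}
Lusztig's families \cite{Lus84,Lus03} are built by truncated induction. The
Calogero--Moser families of Gordon \cite{Gor} are indexed by the $\C^*$-fixed
points of the Calogero--Moser space $X$ of Etingof and Ginzburg \cite{EG}. Gordon
and Martino \cite{GM} conjectured that the two partitions coincide. For the
infinite series both are known explicitly
\cite{EG,GM,Mar14,Bel10,Bel12,Lus03}, and we take these descriptions as given.

\subsection*{Cuspidal families}
A Lusztig family is cuspidal if truncated induction does not produce it from a
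smaller parabolic subgroup. A Calogero--Moser family is cuspidal, in the sense of
Bellamy \cite{Bel11}, if its point of $X$ is a symplectic leaf. We reprove the
main theorem of \cite{BT}.

\begin{maintheorem}[Bellamy--Thiel]\label{thmA}
Let $W$ have type $A$, $B$, $D$ or $I_2(m)$, and let $\bc$ be any real parameter.
A subset of $\Irr W$ is a cuspidal Calogero--Moser $\bc$-family if and only if it
is a cuspidal Lusztig $\bc$-family.
\end{maintheorem}

The Calogero--Moser half of the proof in \cite{BT} rests on Martino's
classification of the leaves in type $B$ by means of quiver varieties
\cite{Mar06}, on the reduction to parabolic subgroups of \cite{Bel11}, on a
branching theorem proved with the Shephard--Todd classification, on a Clifford
theory for leaves, and on the count of dihedral leaves in \cite{Bel11}. Later work
gives finer information, by quiver varieties for $G(\ell,1,n)$ \cite{BMS} and by
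explicit study of the centre for dihedral groups \cite{Bon}. We need none of these
results on leaves.

\subsection*{Fixed points}
The Lie algebra $\sltwo$ acts on $X$ by Hamiltonian vector fields, so it fixes
every cuspidal point. This weak consequence of cuspidality is nearly all that is
required. In type $B_n$, write $c_1$ for the value of $\bc$ on the sign changes
and $\kappa$ for its value on the other reflections.

\begin{maintheorem}\label{thmB}
Let $W$ have type $B_n$ or $I_2(m)$, and let $\bc$ be any complex parameter.
\begin{enumerate}
\item[(a)] At most one point of $X$ is fixed by $\sltwo$.
\item[(b)] If $W=B_n$ and there is a fixed point, then
$\kappa(n-k^2)=\pm c_1k$ for some integer $k\ge1$.
\end{enumerate}
\end{maintheorem}

Part (a) holds because the functions on $X$ are generated by non-trivial
irreducible $\sltwo$-modules, and these vanish at a fixed point. Part (b) comes
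from applying the lowering operator to the relation $x_1^{r+2}v=0$ in a cyclic
module.

\subsection*{Rigid representations}
To produce cuspidal points in types $B$ and $D$ we follow \cite{BT} and use rigid
representations, which were classified there and by Ciubotaru \cite{Ciu}. The
ones we need are cuspidal by Schur's lemma and the Leibniz rule
(Lemma~\ref{rigid}). For dihedral groups we use the reflection representation
instead, and one argument covers all $m\ge5$ and all parameters.

\begin{remark*}
The $\sltwo$-triple is well known; see \cite{BEG}. The closest earlier work on its
action on $X$ is that of Bellamy and Ginzburg \cite{BGi}, who consider fixed
points and modules with a compatible $\sltwo$-action, with detailed results for
symmetric groups. We know of no earlier appearance of Theorem~\ref{thmB}. On the
Lusztig side we claim only economy: the arguments condense those of
\cite[\S8.1]{Lus84} and \cite{BT}, and in type $D$ we quote Lusztig's list, as
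\cite{BT} does. No result of \cite{BT} is assumed. Its further theorems, on leaves
of positive dimension and on rigid modules for complex reflection groups, are not
reproved here.
\end{remark*}

\section{Calogero--Moser families}

\subsection{Rational Cherednik algebras}
Let $(W,S)$ be an irreducible finite Coxeter system and $\h$ its complexified
reflection representation. Let $\bc:\Refl(W)\to\C$ be constant on conjugacy
classes. The $\C[\bt]$-algebra $H_\bt$ is the quotient of
$\C[\bt]\otimes T(\h\oplus\h^*)\rtimes W$ by the relations $[x,x']=[y,y']=0$ and
\begin{equation}\label{rel}
[y,x]=\bt\,(y,x)-\sum_{s\in\Refl(W)}\bc(s)(y,\alpha_s)(\alpha_s^\vee,x)\,s
\qquad(x,x'\in\h^*,\ y,y'\in\h),
\end{equation}
where $(\alpha_s^\vee,\alpha_s)=2$. Put $H=H_\bt/\bt H_\bt$, let $Z$ be its
centre, and let $X=\Spec Z$. We identify points of $X$ with maximal ideals of $Z$.

Filter $H$ by placing $\h\oplus\h^*$ in degree $1$ and $W$ in degree $0$, and let
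$e=|W|^{-1}\sum_w w$. We use the following basic facts from
\cite[Theorems 1.3, 3.1, 3.3 and Proposition 4.15]{EG}. The algebra $H_\bt$ is
free over $\C[\bt]$, and $\gr H=\C[\h\oplus\h^*]\rtimes W$. The centre $Z$
contains $\C[\h]^W$ and $\C[\h^*]^W$, and
\begin{equation}\label{centre}
\gr Z=\C[\h\oplus\h^*]^W,\qquad Z\xrightarrow{\ \sim\ }eHe,\quad z\mapsto ze .
\end{equation}
In particular $X$ is irreducible of dimension $2\dim\h$.

\subsection{Calogero--Moser families}
Now grade $H$ by $\deg\h^*=1$, $\deg\h=-1$ and $\deg W=0$. For each
$\lambda\in\Irr W$ there is a unique simple graded $H$-module
$L(\lambda)=\bigoplus_{j\ge0}L_j$ with $L_0\simeq\lambda$. It is finite
dimensional and $L_{j+1}=\h^*L_j$. Let $\m_\lambda\in X$ be its annihilator in
$Z$. The \emph{Calogero--Moser families} are the fibres of
$\lambda\mapsto\m_\lambda$; equivalently, they are given by the blocks of the
restricted rational Cherednik algebra \cite[\S\S4--5]{Gor}.

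\section{Lusztig families}

\subsection{Truncated induction}
Let $\bc$ be real, and view it as a weight function for the Hecke algebra of $W$.
The \emph{$\ba$-invariant} $\ba_\lambda$ is defined by the condition that the
lowest power of $q$ in the Schur element of $\lambda$ is $q^{-2\ba_\lambda}$. For
$I\subseteq S$ and $\mu\in\Irr W_I$, let $\bj_{W_I}^W\mu$ be the sum, with
multiplicities, of the constituents $\lambda$ of $\Ind_{W_I}^W\mu$ with
$\ba_\lambda=\ba_\mu$. Extend $\bj$ additively.

The \emph{constructible} representations are defined recursively. For the trivial
group take the trivial representation. Otherwise take all $\bj_{W_I}^WM$ and
$\sgn\otimes\bj_{W_I}^WM$, with $I\ne S$ and $M$ constructible for $W_I$. The
\emph{Lusztig families} are the classes of the equivalence relation generated by
occurring in a common constructible representation. For a direct product,
constructible representations and families are the outer products of those of the
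factors.

\subsection{Cuspidal Lusztig families}
A Lusztig family $\cF$ is \emph{cuspidal} if there is no $I\neq S$ for which
$\bj_{W_I}^W$ maps a family of $W_I$ bijectively onto $\cF$ or onto
$\cF\otimes\sgn$.

\begin{lemma}\label{irrcon}
Suppose that for every $I\subseteq S$ the constructible representations of $W_I$
are exactly the irreducible ones. Then no Lusztig family of $W$ is cuspidal.
\end{lemma}

\begin{proof}
All families are singletons. Each $\lambda\in\Irr W$ is constructible, so
$\lambda$ or $\lambda\otimes\sgn$ equals $\bj_{W_I}^W\mu$ with $I\ne S$ and $\mu$
irreducible.
\end{proof}

\section{Cuspidal Calogero--Moser families}

\subsection{Poisson structure}
Given $z\in Z$, choose a lift $\hat z\in H_\bt$ that commutes with $W$; this is
possible by averaging. For $a\in H$ with lift $\hat a$, put
\[
D_z(a)=\bt^{-1}[\hat z,\hat a]\bmod\bt .
\]
This does not depend on $\hat a$, and it defines a derivation of $H$ that kills
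$\C W$. The Poisson bracket of $Z$ is $\{z,z'\}=D_z(z')$.

A point $\m\in X$ is a symplectic leaf exactly when $\m$ is a Poisson ideal
\cite{BG}. Since $Z=\C\oplus\m$, this says that
\[
\{Z,Z\}\subseteq\m .
\]
Such a point is called \emph{cuspidal}, and so is the family of $\lambda$ when
$\m_\lambda$ is cuspidal.

We quote one geometric fact. The point of a one-element family is smooth
(\cite[Theorem 1.7]{EG}, \cite[5.3 and 7.2]{Gor}), and the smooth locus of $X$ is
symplectic \cite[Theorem 7.8]{BG}. Therefore
\begin{equation}\label{single}
\text{a Calogero--Moser family with one element is not cuspidal.}
\end{equation}

\subsection{Changing the parameter}
Let $\delta$ be a linear character of $W$. The maps $w\mapsto\delta(w)w$ and
$T_w\mapsto\delta(w)T_w$ identify the Cherednik and Hecke algebras at $\bc$ with
those at $\delta\bc$. They respect the Poisson bracket and the Schur elements.
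Hence $\cF\mapsto\cF\otimes\delta$ matches cuspidal families at $\bc$ with
cuspidal families at $\delta\bc$, in both senses. Multiplying $\bc$ by a positive
number only rescales the bracket and the $\ba$-invariants. So in proving
Theorem~\ref{thmA} we may assume $\bc\ge0$, and we may rescale $\bc$.

\section{Calculating cuspidal Calogero--Moser families}

\subsection{The action of $\sltwo$}
Let $y_1,\dots,y_n$ be a basis of $\h$, orthonormal for a $W$-invariant form, and
let $x_1,\dots,x_n$ be the dual basis. Let $E$ and $F$ be the derivations $D_z$
for $z=-\frac12\sum x_i^2$ and $z=\frac12\sum y_i^2$, with the obvious lifts. As
$s$ anticommutes with $\alpha_s$ and $\alpha_s^\vee$, relation \eqref{rel} gives
\[
E(y_i)=x_i,\quad E(x_i)=0,\qquad F(x_i)=y_i,\quad F(y_i)=0 .
\]
Thus $[E,F]$ is the degree derivation, and $\sltwo$ acts on $H$, commuting with
$W$ and preserving the filtration. Call $\m\in X$ \emph{fixed} if
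$E(Z)+F(Z)\subseteq\m$, or equivalently if $\m$ is stable under $\sltwo$. By the
definition of $E$ and $F$, \emph{every cuspidal point is fixed}.

Theorem~\ref{thmB}(a) is contained in the next statement.

\begin{proposition}\label{unique}
Let $W$ have type $B_n$ or $I_2(m)$, and let $f_1,\dots,f_n$ be homogeneous
generators of $\C[\h]^W$. Let $U\subseteq Z$ be the span of all $F^j(f_i)$ with
$j\ge0$. Then $U$ generates $Z$ as an algebra. A point $\m$ is fixed if and only
if $U\subseteq\m$, and so at most one point is fixed.
\end{proposition}

\begin{proof}
The algebra generated by $U$ is $F$-stable, so it contains $F^j(f)$ for every
$f\in\C[\h]^W$. For homogeneous $f$, the symbols of these elements are the
polarizations of $f$. By \eqref{centre} it is enough to know that polarizations
generate $\C[\h\oplus\h^*]^W$, and this is classical \cite{Hun}.

Indeed, the invariants of $B_n$ are the symmetric polynomials in the $n$ triples
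$(x_i^2,x_iy_i,y_i^2)$. By Weyl's theorem \cite[Chapter II]{Wey} they are
generated by the power sums $\sum_ix_i^ay_i^b$ with $a+b$ even, which are the
polarizations of $\sum_ix_i^{a+b}$. For $I_2(m)$, the polarizations of the two
basic invariants are the generators listed in \cite[\S2]{Bon}.

The element $f_i$ is killed by $E$ and has degree $d_i\geq 2$. So it generates an
irreducible $\sltwo$-module of dimension $d_i+1$, and $U$ is the sum of these
modules. Hence $U=E(U)+F(U)$ lies in every fixed point. Conversely, if
$U\subseteq\m$, then $\m$ is the ideal generated by $U$, which is
$\sltwo$-stable.
\end{proof}

\subsection{Rigid modules}
Call $\lambda\in\Irr W$ \emph{rigid} if all commutators $[y,x]\in\C W$ act on it
by zero. Then $\lambda$, with $\h$ and $\h^*$ acting by zero, is an $H$-module,
namely $L(\lambda)$.

\begin{lemma}\label{rigid}
If $\lambda$ is rigid and does not occur in $\h\otimes\lambda$, then $\m_\lambda$
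is cuspidal.
\end{lemma}

\begin{proof}
Let $\rho:H\to\End(\lambda)$ be the action, and let $z\in Z$. Since $D_z$ kills
$\C W$, the restriction of $\rho\circ D_z$ to $\h\oplus\h^*\simeq\h\oplus\h$ is
$W$-equivariant. By hypothesis it is zero. So $\rho\circ D_z$ vanishes on a set of
generators of $H$, and by the Leibniz rule it vanishes on $H$. In particular
$\{z,Z\}\subseteq\m_\lambda$.
\end{proof}

\begin{lemma}\label{zero}
Theorem~\ref{thmA} holds for $\bc=0$.
\end{lemma}

\begin{proof}
Every $\lambda$ is rigid and $Z=\C[\h\oplus\h^*]^W$, so $\Irr W$ is a single
Calogero--Moser family. It is cuspidal by Lemma~\ref{rigid}, applied to the
trivial representation. On the other side all $\ba$-invariants vanish, so
$\bj=\Ind$. The regular representation is therefore constructible, and $\Irr W$
is a single Lusztig family. It is cuspidal because the trivial representation is
not induced from a proper subgroup.
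\end{proof}

From now on $\bc\ge0$ and $\bc\neq0$, except that Proposition~\ref{constraint}
holds for all complex $\bc$.

\section{Type $A$}\label{typeA}

The Calogero--Moser families of a symmetric group are singletons
(\cite[\S16]{EG}, \cite[\S5]{Gor}), so none is cuspidal by \eqref{single}. Its
constructible representations are the irreducible ones
\cite[Lemma 22.5]{Lus03}, so no Lusztig family is cuspidal by Lemma~\ref{irrcon}.
This proves Theorem~\ref{thmA} in type $A$.

\section{Type $B$}

\subsection{The group and its algebra}
Let $W=B_n$, $n\ge2$, be generated by the sign changes $\eps_i$ and the
transpositions $s_{ij}$. Put $c_1=\bc(\eps_i)$ and $\kappa=\bc(s_{ij})$. In $H$,
relation \eqref{rel} reads
\begin{equation}\label{relB}
[x_i,y_i]=2c_1\eps_i+\kappa\sum_{j\ne i}s_{ij}(1+\eps_i\eps_j),\qquad
[y_i,x_j]=\kappa\,s_{ij}(1-\eps_i\eps_j)\quad(i\ne j).
\end{equation}
We identify $\Irr W$ with the bipartitions $\lambda=(\lambda^0,\lambda^1)$ of $n$.
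The representation $\lambda$ is induced from the representation
$\lambda^0\boxtimes\lambda^1$ of $B_{|\lambda^0|}\times B_{|\lambda^1|}$, in which
the sign changes of the first factor act by $1$ and those of the second by $-1$.

\subsection{Fixed points}
We now prove Theorem~\ref{thmB}(b).

\begin{proposition}\label{constraint}
If $X$ has a fixed point, then $\kappa(n-k^2)=\pm c_1k$ for some integer $k\ge1$.
\end{proposition}

\begin{proof}
Let $\m$ be fixed, let $M=He/\m He$, and let $v\in M$ be the class of $e$. Then
$v$ is $W$-invariant, and $v\ne0$ because $eM\simeq Z/\m$ by \eqref{centre}. The
derivation $F$ preserves $\m$ and kills $e$. It therefore induces an operator on
$M$, with $F(av)=F(a)v$ for $a\in H$.

Write $x=x_1$ and $y=y_1$. By Proposition~\ref{unique}, $\m$ contains every
$W$-invariant polynomial in $x_1,\dots,x_n$ without constant term. Expanding
$\prod_i(x^2-x_i^2)=0$ shows that $x^{2n}v=0$. Let $r\ge0$ be maximal with
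$x^rv\ne0$.

Each $x^jv$ is an eigenvector of $[x,y]$. Indeed, $\eps_1$ acts on it by $(-1)^j$,
the other $\eps_i$ fix it, and $s_{1i}x^jv=x_i^jv$. For even $j>0$ we also have
$\sum_{i>1}x_i^jv=-x^jv$. So \eqref{relB} gives $[x,y]x^jv=2\theta_jx^jv$, where
\[
\theta_0=c_1-\kappa+\kappa n,\qquad
\theta_j=-c_1\ \ (j\text{ odd}),\qquad
\theta_j=c_1-\kappa\ \ (j>0\text{ even}).
\]
Moving $y$ to the left in each term of $F(x^{r+2})$ yields
\[
F(x^{r+2})=\sum_{i=0}^{r+1}x^{r+1-i}yx^i
=(r+2)\,yx^{r+1}+\sum_{j=0}^{r}(j+1)\,x^{r-j}[x,y]x^j .
\]
Apply this to $v$. The left side gives $F(x^{r+2}v)=0$, and $yx^{r+1}v=0$. Since
$x^rv\neq0$, we conclude that
\[
\sum_{j=0}^r(j+1)\theta_j=0 .
\]
Let $k$ be the number of even $j$ in $[0,r]$. The numbers $j+1$ add up to $k^2$
over the even $j$, and to $k(k\pm1)$ over the odd $j$. The equation becomes
$\kappa n+(c_1-\kappa)k^2-c_1k(k\pm1)=0$, which is the claim.
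\end{proof}

\subsection{Cuspidal Calogero--Moser families}
When $\kappa>0$ we rescale so that $\kappa=1$, and we write $m=c_1$. The content
$\ct(b)$ of a box $b$ is its column index minus its row index. By Martino's
theorem \cite[Theorem 5.5]{Mar14}, two bipartitions lie in the same
Calogero--Moser family if and only if they have the same multiset of
\emph{shifted contents}
\begin{equation}\label{contents}
\{\,m+\ct(b):b\in\lambda^0\,\}\ \cup\ \{\,\ct(b):b\in\lambda^1\,\}.
\end{equation}
For integers $m\ge0$ and $k\ge1$, let $R_k=((k^{k+m}),\emptyset)$. Its first
component is a rectangle with $k$ columns and $k+m$ rows.

\begin{theorem}\label{CMB}
A cuspidal Calogero--Moser family exists if and only if $\kappa>0$, $m\in\Z$ and
$n=k(k+m)$ for some integer $k\ge1$. It is then unique, and it contains $R_k$.
\end{theorem}

\begin{proof}
Suppose that a cuspidal family exists. Its point is fixed, so
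Proposition~\ref{constraint} applies. If $\kappa=0$, it gives $c_1=0$, which is
excluded. Hence $\kappa=1$ and $n=k(k\pm m)$. If $m\notin\Z$, then
\eqref{contents} determines the contents of $\lambda^0$ and of $\lambda^1$
separately, and so determines $\lambda$. This contradicts \eqref{single}. Thus
$m\in\Z$. Replacing $k$ by $k-m$ if necessary, we get $n=k(k+m)$. Uniqueness
follows from Proposition~\ref{unique}.

Conversely, let $n=k(k+m)$. All $\eps_i$ act trivially on $R_k$, so $[y_i,x_j]$
acts by zero for $i\neq j$. The rectangle has a single removable box, of content
$-m$, so the Jucys--Murphy element $\sum_{j<n}s_{jn}$ acts by $-m$. Hence
$[x_n,y_n]$ acts by zero, and by conjugation so does every $[x_i,y_i]$. Thus $R_k$
is rigid. The diagonal matrices of determinant $1$ in $W$ act trivially on $R_k$
and fix no non-zero vector of $\h$. So $R_k$ does not occur in $\h\otimes R_k$,
and Lemma~\ref{rigid} applies.
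\end{proof}

\subsection{Symbols}\label{symbols}
Suppose that $\kappa=1$ and $m\in\Z_{\ge0}$. The \emph{symbol} of a bipartition
$\lambda$ is the pair of sets
\[
\beta=\{\lambda^0_i-i+m:i\ge1\},\qquad\gamma=\{\lambda^1_i-i:i\ge1\}.
\]
A pair of subsets of $\Z$ is the symbol of some bipartition exactly when, for
large $N$, both contain all integers below $-N$ and they have $N+m$ and $N$
further elements respectively. Adding $N$ to these further elements gives
Lusztig's symbol. Let $\nu_\lambda(i)\in\{0,1,2\}$ be the number of the sets
$\beta,\gamma$ that contain $i$. We use three standard facts
\cite[22.15--22.24]{Lus03}; see also \cite{GI}.
\begin{enumerate}
\item[(L1)] $\lambda$ and $\mu$ lie in the same Lusztig family if and only if
$\nu_\lambda=\nu_\mu$.
\item[(L2)] $\nu_{\lambda\otimes\sgn}(i)=2-\nu_\lambda(m-1-i)$.
\item[(L3)] Let $\mu$ be a bipartition of $n-p$ whose symbol has exactly $p$
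entries $\ge i$, counted with multiplicity. Then
$\bj_{B_{n-p}\times\fS_p}^{B_n}(\mu\boxtimes\sgn)$ is irreducible, and its symbol
is obtained by adding $1$ to each of these entries.
\end{enumerate}

Adding a box of shifted content $i$ moves one entry of the symbol from $i-1$ to
$i$. So if $r_i$ is the multiplicity of $i$ in \eqref{contents}, then
\begin{equation}\label{beads}
\nu_\lambda(i)=\nu_{(\emptyset,\emptyset)}(i)+r_i-r_{i+1}.
\end{equation}
Thus $\nu_\lambda$ and \eqref{contents} determine each other, and we recover the
known fact \cite{GM} that the two kinds of families coincide for these parameters.

\subsection{Cuspidal Lusztig families}

\begin{theorem}\label{LusB}
A cuspidal Lusztig family exists if and only if $\kappa>0$, $m\in\Z$ and
$n=k(k+m)$ for some integer $k\ge1$. It is then unique, and it contains $R_k$.
\end{theorem}

\begin{proof}
\emph{The case $\kappa=0$.} Here $\ba_\lambda=c_1|\lambda^1|$, and the families
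are the sets $\cF_i=\{\lambda:|\lambda^1|=i\}$ \cite[Example 7.13]{GI}. Let $i<n$.
The representations $(\emptyset,\mu)\boxtimes\tau$ of $B_i\times\fS_{n-i}$ form one
family, with $\ba$-invariant $c_1i$. For $\lambda\in\cF_i$, the subspace of
$\lambda$ on which $\eps_1,\dots,\eps_i$ act by $-1$ is
$(\emptyset,\lambda^1)\boxtimes\lambda^0$. By Frobenius reciprocity, $\bj$ sends
$(\emptyset,\mu)\boxtimes\tau$ to $(\tau,\mu)$. So $\cF_i$ is not cuspidal, and
neither is $\cF_n=\cF_0\otimes\sgn$.

\emph{The case $\kappa=1$, $m\notin\Z$.} For rational $m$, the constructible
representations of each $B_l$ are the irreducible ones
\cite[Proposition 22.25]{Lus03}, and Lemma~\ref{irrcon} applies. For irrational
$m$ we perturb, as in \cite{BT}. Schur elements are specializations of Laurent
polynomials in $q^{c_1}$ and $q^\kappa$, and distinct monomials have distinct
exponents at $m$. So, near $m$, the $\ba$-invariants of $W$ and its parabolic
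subgroups are affine functions of the parameter with rational coefficients. Two
such functions are either identical or unequal near $m$. Hence truncated induction
is unchanged if $m$ is replaced by a nearby rational number. Again no family is
cuspidal.

\emph{The case $\kappa=1$, $m\in\Z$.} Let $\cF$ be a family, with function $\nu$.
Put $k=|\gamma\setminus\beta|$ for a member of $\cF$. Then $\nu$ takes the value
$1$ at exactly $2k+m$ places, and the members of $\cF$ correspond to the ways of
assigning $k$ of these places to $\gamma$. Now $|\lambda^0|$ is the number of pairs
$i<j$ with $i\notin\beta$ and $j\in\beta$. Assigning the $k$ smallest places to
$\gamma$ produces at least $k(k+m)$ such pairs. Therefore
\begin{equation}\label{size}
|\cF|=\binom{2k+m}{k},\qquad k(k+m)\le n .
\end{equation}

Suppose that $\nu(i)<\nu(i+1)$ for some $i$. By (L2), after tensoring with $\sgn$
if necessary, we may assume that $\nu(i)=0$. Let $p\ge1$ be the number of entries
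greater than $i$. Subtracting $1$ from these entries maps $\cF$ bijectively onto a
family $\cF'$ of $B_{n-p}$. By (L3), $\bj$ maps the family $\cF'\boxtimes\sgn$
bijectively back onto $\cF$. So $\cF$ is not cuspidal.

Otherwise $\nu$ is non-increasing. Counting entries shows that it equals $2$ below
$-k$, equals $1$ on $[-k,k+m)$, and vanishes from $k+m$ on. This is the function of
$R_k$, so $R_k\in\cF$ and $n=k(k+m)$.

Finally, let $n=k(k+m)$. A proper parabolic subgroup is a product of some $B_l$,
$l<n$, with symmetric groups, whose families are singletons. By \eqref{size}, each
of its families has $\binom{2k'+m}{k'}$ elements for some $k'<k$. The family of
$R_k$ is larger than this, so it is cuspidal.
\end{proof}

Theorems~\ref{CMB} and \ref{LusB}, together with \eqref{beads}, prove
Theorem~\ref{thmA} in type $B$.

\section{Type $D$}

Let $W=D_n$, $n\ge4$, and $\bc=1$. Then $H$ is a subalgebra of the algebra of type
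$B_n$ with $\kappa=1$ and $m=0$. Write $Z_B$ for the centre of the latter. For
$n=k^2$, let $R_k'$ be the restriction of $R_k$ to $D_n$; it is irreducible.

\begin{theorem}\label{CMD}
A cuspidal Calogero--Moser family exists if and only if $n=k^2$ for some $k$. It
is then unique, and it contains $R_k'$.
\end{theorem}

\begin{proof}
Let $\sigma$ be conjugation by $\eps_1$. Clearly $Z^\sigma\subseteq Z_B$. The two
algebras have the same associated graded algebra by \eqref{centre}, so they are
equal. Every cuspidal point $\m$ of $X$ lies over the point $\m\cap Z_B$, which is
fixed. So $n=k^2$ by Proposition~\ref{constraint}. Moreover, by
Proposition~\ref{unique}, all cuspidal points lie in one fibre of
$X\to X/\sigma$, that is, in one $\sigma$-orbit.

Let $n=k^2$. The proof of Theorem~\ref{CMB} shows that $R_k'$ is rigid and does not
occur in $\h\otimes R_k'$. So its point is cuspidal by Lemma~\ref{rigid}. This
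point is $\sigma$-stable, because $L(R_k')$ extends to the algebra of type $B_n$.
Hence it is the only cuspidal point.
\end{proof}

It remains to compare with the published lists. Each of the two constituents of
the restriction of a bipartition $(\mu,\mu)$ is a family by itself, in both senses.
The other bipartitions restrict irreducibly. Their restrictions are grouped into
Calogero--Moser families according to \eqref{contents}
\cite[Corollary 6.10]{Bel12}, and into Lusztig families according to $\nu_\lambda$
\cite[\S4.6]{Lus84}, both with $m=0$. By \eqref{beads} the two partitions agree.

By \cite[\S8.1]{Lus84}, a cuspidal Lusztig family exists exactly when $n=k^2$, and
it consists of the symbols with entries $0,1,\dots,2k-1$. In the normalization of
\S\ref{symbols} this means that $\nu=1$ on $[-k,k)$, so it is the family of $R_k'$.
This proves Theorem~\ref{thmA} in type $D$.

\section{Type $I_2(m)$}

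Since $I_2(3)=A_2$ and $I_2(4)=B_2$, let $m\ge5$. The Calogero--Moser and Lusztig
families of a dihedral group coincide \cite{Bel10,Bon}. We show that, in both
senses, the family of the reflection representation $\h$ is the only cuspidal one.

\subsection{Cuspidal Calogero--Moser families}
The rotation subgroup grades every $W$-module by \emph{weights} in $\Z/m$, and
reflections negate weights. Choose a basis $u,\bar u$ of $\h^*$, of weights $1$ and
$-1$, which is interchanged by a reflection. Then $u'=F(u)$ and
$\bar u'=F(\bar u)$ form a basis of $\h$, again of weights $1$ and $-1$. The basic
invariants are $\bar uu$ and $u^m+\bar u^m$.

\begin{theorem}\label{CMI}
The point $\m_\h$ is the unique cuspidal point of $X$.
\end{theorem}

\begin{proof}
By Proposition~\ref{unique} it suffices to show that $\m_\h$ is cuspidal. We first
show that it is fixed.

Let $L=L(\h)$, and let $0\neq v\in L_0$ have weight $1$. The vectors
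$u'uv=[u',u]v$ and $\bar u'uv=[\bar u',u]v$ have weights $3$ and $1$. They also have
weight $-1$, because the commutators are linear combinations of reflections. As
$m\geq5$, both vectors vanish. So $uv$ is killed by $\h$ and generates a submodule
in positive degrees, which forces $uv=0$. The vector $uv$ spans the weight $2$ part
of $L_1=\h^*L_0$, so this part is zero. Together with $L_{-1}=0$, this gives
\[
uv=u'v=0,\qquad v\notin\bar uL+\bar u'L .
\]
The elements $F^j(\bar uu)$ and $F^j(u^m)$ are sums of words ending in $u$ or $u'$,
so they kill $v$. The elements $F^j(\bar u^m)$ send $v$ into $\bar uL+\bar u'L$.
Since $Z$ acts on $v$ by scalars, the space $U$ of Proposition~\ref{unique} kills
$v$. Thus $\m_\h$ is fixed.

It follows that the alternating form $\omega(z,z')=\{z,z'\}\bmod\m_\h$ on $U$ is
$\sltwo$-invariant. Its rank is at most $\dim X=4$, since a matrix of brackets has
rank at most $\dim X$ generically, and hence at every point. So the quotient of $U$
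by the radical of $\omega$ is an $\sltwo$-module of dimension $0$, $2$ or $4$. But
$U$ is the sum of two irreducible modules, of dimensions $3$ and $m+1\ge6$. Hence
$\omega=0$. As $U$ generates $Z$, we get $\{Z,Z\}\subseteq\m_\h$.
\end{proof}

\begin{remark}
For $m=6$ and generic parameters there is no rigid representation \cite{Ciu}, so
this cuspidal point cannot be found through rigidity. In \cite{Bon} that case is
settled by computing the Poisson bracket explicitly.
\end{remark}

\subsection{Cuspidal Lusztig families}
Let $S=\{s,t\}$, $b=\bc(s)$ and $a=\bc(t)$. By symmetry assume $b\ge a\ge0$. Let
$\cF$ be the Lusztig family of $\h$. The families and $\ba$-invariants are as
follows \cite[1.3.7 and 1.7.3]{GJ}.
\begin{itemize}
\item If $b=a$, the families are $\{1\}$, $\{\sgn\}$ and $\cF$. Only the trivial
representation has $\ba$-invariant $0$.
\item If $b>a$, let $\delta$ be the linear character with $\delta(s)=1$ and
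$\delta(t)=-1$. Then $\ba_1=0$, $\ba_\delta=a$, and all other $\ba$-invariants
exceed $a$. The family $\cF$ consists of the two-dimensional representations. The
four linear characters are singleton families if $a>0$, and they form the families
$\{1,\delta\}$ and $\{\sgn,\delta\otimes\sgn\}$ if $a=0$.
\end{itemize}
In the first case $\bj_{\{1\}}^W1=1$. In the second, $\bj_{\langle t\rangle}^W$
sends $1$ to $1$ and $\sgn$ to $\delta$, and these two characters of
$\langle t\rangle$ form one family precisely when $a=0$. Allowing for the twist by
$\sgn$, we see that no family other than $\cF$ is cuspidal.

The family $\cF=\cF\otimes\sgn$ has at least two elements and does not contain $1$.
A family of a proper parabolic subgroup with more than one element must be
$\Irr\langle t\rangle$ with $a=0$. That family contains $1$, and
$\bj_{\langle t\rangle}^W1=1$. Hence $\cF$ is cuspidal. Together with
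Theorem~\ref{CMI}, this finishes the proof of Theorem~\ref{thmA}. \qed

\end{document}
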